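\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mhat}{\widehat{\mathcal M}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fE}{\mathfrak E}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}
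\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Sections of non-split toric fibrations]{The stabilization of spaces of sections of non-split toric fibrations in the Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the motivic analogue of Manin's conjecture, in its multidegree form, for all smooth projective toric varieties over the function field of a curve. Until now it was known for split tori. More explicitly, for any torus, any projective model and any conditions on finitely many jets, the normalized classes of the spaces of sections converge in the dimension completion of the Grothendieck ring, along cosets of a lattice of degrees. We give a formula for the limit and a square root error term. The proof is a sieve on a generalized Jacobian, with a M\"obius function whose values lie in Burnside rings. We also show that, in characteristic zero, the rational curves through the identity of a toric variety can equidistribute only if the torus is retract rational.
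\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field. Let $\Mhat_k$ be the ring obtained from the Grothendieck ring of $k$-varieties by inverting the class $\LL$ of the affine line and completing with respect to dimension. Taking classes in $\Mhat_k$ is a substitute for counting points, and Manin's conjecture has a counterpart in this ring. The rational points of a variety $X$ over the function field of a curve $C$ are the sections of a model, and the sections of a given multidegree form a $k$-variety. Peyre \cite[Question 5.4]{Pe} asked whether the class of such a space, divided by the expected power of $\LL$, converges as the multidegree moves away from the boundary of the dual of the effective cone. Faisant \cite{F1} developed this into a precise motivic Batyrev--Manin--Peyre principle for varieties with split Picard group.

For toric varieties the arithmetic conjecture is known for all tori, by Batyrev and Tschinkel \cite{BT} over number fields and by Bourqui \cite{Bo3} over global function fields. The motivic results, due to Bourqui \cite{Bo1}, Bilu, Das and Howe \cite{BDH}, Faisant \cite{F1,F2}, and Bilu and Faisant \cite{BF}, all assume that the torus is split. For non-split Picard groups, Bourqui \cite{Bo2} has constructed a candidate Tamagawa number in a ring of Chow motives.

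Here we remove the splitness assumption. Three things then change. The universal torsor $\tX\to X$ need not be Zariski locally trivial, so one cannot pass to it and divide by the class of its group. The M\"obius function is no longer integer valued. Finally, the torus may ramify along $C$, even wildly.

Let $X$ be a smooth projective toric variety over $k(C)$ with torus $T$, and fix a projective model. Write $\Sec^\delta_W$ for the space of sections that are generically in $T$, have multidegree $\delta$, and satisfy a jet condition $W$. For a curve class $\beta$, let $|\beta|$ be its anticanonical degree and $\langle\beta\rangle$ the least of its degrees on the boundary components. Our main result, Theorem \ref{main}, is that
\begin{equation}\label{intro1}
[\Sec^{\delta+\beta}_W]\,\LL^{-|\beta|}=\tau(\delta,W)+O\bigl(\LL^{-\langle\beta\rangle/2}\bigr).
\end{equation}
Here $\beta$ runs over a subgroup of finite index in the lattice of Galois invariant curve classes, and over the whole lattice if $k$ is algebraically closed. The limit $\tau(\delta,W)$ is a motivic Euler product times an integral over the bad places. It is nonzero as soon as one of the spaces is nonempty.

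Suppose that $X$ is defined over $k$, with dimension $n$ and geometric Picard rank $r$, and that $C$ has genus $g$ and a rational point $p_0$. For morphisms $C\to X$ the limit is then
\begin{equation}\label{intro2}
\LL^{-g(n+r)}\,[X]\,\bigl[\Pic(X_{\bar k})^\vee\otimes\Jac C\bigr]\prod_{p\in C\setminus p_0}\frac{[\tX]}{\LL^{n+r}}.
\end{equation}
For split $X$ this is the formula of \cite{F2,BF}. The equidistribution theorem of \cite{F1}, however, does not extend to all tori. In characteristic zero, its simplest two-point instance holds if and only if $T$ is retract rational (Theorem \ref{equi}).

Section \ref{review} fixes notation and computes the local densities. In Section \ref{sieve} we show that the divisors which can be cut out by the toric boundary are evenly distributed in a generalized Jacobian. In Section \ref{sections} we describe sections by such divisors and prove \eqref{intro1}. Section \ref{constant} contains the proof of \eqref{intro2} and the criterion for equidistribution.

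\section{Review of background material}\label{review}

\subsection*{The Grothendieck ring}
A general reference is \cite[Chapter 2]{CNS}. In positive characteristic we identify, as in \cite{F1}, the classes of varieties related by a universal homeomorphism.

An element of $\Mhat_k$ has \emph{dimension at most $a$} if it is in the closure of the group generated by the $[V]\LL^{-i}$ with $\dim V-i\le a$. We write $O(\LL^a)$ for an element of dimension at most $a+c$, where $c$ does not depend on the quantities that vary. If $x$ has negative dimension, then $1+x$ is invertible. A convergent sum $\sum_j[V_j]\LL^j$ with some $V_j\ne\emptyset$ is nonzero, since its virtual Poincar\'e series has positive leading coefficient.

Fix an algebraically closed field $\Omega\supset\bar k$ of uncountable transcendence degree over $k$. We identify varieties with their sets of $\Omega$-points. A constructible set is defined over $k$ if and only if it is stable under $\Aut(\Omega/k)$. A map is \emph{constructible} if its graph is. We use three standard facts.
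\begin{itemize}
\item[(C1)] A constructible bijection over $k$ preserves classes.
\item[(C2)] A countable cover of a constructible set by constructible sets has a finite subcover.
\item[(C3)] Let $V_1\to Y$ and $V_2\to Y$ be constructible over $k$. Suppose that for every $y\in Y$ the fibres are in constructible bijection over $k(y)$. Then there is a constructible bijection $V_1\to V_2$ over $Y$, defined over $k$.
\end{itemize}
The last one follows by spreading out and Noetherian induction. In particular, $[V_1]=\LL^a[Y]$ if every fibre is an affine space of dimension $a$ over the perfect closure of $k(y)$.

\subsection*{Burnside rings}
By Burnside's theorem, two finite sets with an action of a finite group are isomorphic if every subgroup has the same number of fixed points on both.

A finite Galois set $S$ determines an \'etale $k$-scheme, and this gives a homomorphism from the Burnside ring of the absolute Galois group to the Grothendieck ring \cite{Ro}. Put
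\[
\zeta_S(u)=\sum_j[\Sym^jS]u^j,\qquad \zeta_S(u)^{-1}=\sum_j(-1)^j\lambda^j(S)u^j.
\]
Counting the fixed points of a subgroup turns $\zeta_S(u)^{-1}$ into $\prod_o(1-u^{|o|})$, the product being over its orbits on $S$. So $\lambda^j(S)=0$ for $j>|S|$.

Let $R_S$ be the quasi-split torus with cocharacter lattice $\ZZ^S$. R\"okaeus \cite{Ro} proved that $[R_S]=\sum_{j=0}^{|S|}(-1)^j\lambda^j(S)\LL^{|S|-j}$. Hence
\begin{equation}\label{rok}
[R_S]\,\zeta_S(\LL^{-1})=\LL^{|S|}\in\Mhat_k.
\end{equation}

\subsection*{Toric varieties}
A \emph{toric variety} will mean a smooth projective equivariant compactification $X$ of a torus $T$ of dimension $n\geq1$. Over a separable closure it is given by a regular complete fan in the cocharacter lattice $N$.

Let $S$ be the Galois set of rays and put $R=R_S$. Sending a ray to its primitive generator defines $\varphi\colon\ZZ^S\to N$, and hence an exact sequence of tori
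\[
1\to H\to R\xrightarrow{\varphi}T\to1.
\]
The character lattice of $H$ is the geometric Picard group of $X$. If $r$ is its rank, then $|S|=n+r$. The map $\varphi$ extends to the universal torsor $\tX\to X$ under $H$. Here $\tX$ is the open subset of the affine space containing $R$ where the vanishing coordinates span a cone. Its complement has codimension at least two.

Call $a\in\ZZ^S$ \emph{admissible} if $a\ge0$ and its support is the set of rays of a cone. Since the fan is regular and complete, every $\nu\in N$ is the image of a unique admissible vector $a(\nu)$. An arc in $X$ whose generic point lies in $T$ and has valuation $\nu$ meets the boundary divisors with the multiplicities $a(\nu)$.

For $X$ over $k$, let $\alpha_X(u)$ be the series whose $j$th coefficient is the class of the Galois set of admissible vectors with sum $j$. Put $P_X(u)=\alpha_X(u)/\zeta_S(u)$. The next lemma is a motivic form of the local volume computation in \cite{BT}.

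\begin{lemma}\label{local}
We have $[T]\,\alpha_X(\LL^{-1})=[X]$ and $P_X(\LL^{-1})=[\tX]\LL^{-n-r}$.
\end{lemma}
\begin{proof}
Let $\sigma\subset S$ be the set of rays of a cone, and work over its field of definition. The admissible vectors with support $\sigma$ contribute $\LL^{-|\sigma|}\zeta_\sigma(\LL^{-1})$, which equals $[R_\sigma]^{-1}$ by \eqref{rok}. The corresponding strata of $X$ and $\tX$ are $T/R_\sigma$ and $R/R_\sigma$. By Hilbert's Theorem 90 their classes are $[T][R_\sigma]^{-1}$ and $[R][R_\sigma]^{-1}$.

View these as classes over $k$ and sum over the Galois orbits of cones. We get $[X]=[T]\alpha_X(\LL^{-1})$ and $[\tX]=[R]\alpha_X(\LL^{-1})$. Now apply \eqref{rok} to $S$.
\end{proof}

\subsection*{Tori over function fields}
Let $C$ be a smooth projective geometrically connected curve over $k$, and put $K=\Omega(C)$. For $v\in C(\Omega)$ let $K_v\supset\cO_v$ be the completion.

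The fields $K$ and $K_v$ are $C_1$, so $H^1$ of every torus over them vanishes \cite[Chapter X, \S7]{Se2}. Therefore a surjection of tori whose kernel is a torus is surjective on $K$-points and on $K_v$-points. This applies to $\varphi$. Every torus is the target of such a surjection from a quasi-split torus, so every $K$-torus satisfies weak approximation.

\subsection*{Generalized Jacobians}
Let $D$ be a smooth projective curve over $k$ with geometric components $D_i$, $i\in I$. Let $\fm$ be an effective divisor meeting every $D_i$, and let $D^\circ$ be the complement of its support. The line bundles on $D$ with a trivialization on $\fm$ form a group scheme $J$. Its points are the divisors on $D^\circ_\Omega$ modulo divisors of functions $\equiv1\bmod\fm$; see \cite[Chapter V]{Se1}. The components of $J$ are the fibres of $\deg=(\deg_i)\colon J\to\ZZ^I$. We write $|\xi|=\sum_i\deg_i\xi$.

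The effective divisors of class $\xi$ correspond to the sections of the line bundle that restrict to the given trivialization. So by Riemann--Roch there is a constant $c_0$ with the following property. If $\deg_i\xi\ge c_0$ for all $i$, these divisors form an affine space of dimension $|\xi|+\varepsilon$ over the field of definition of $\xi$, where
\begin{equation}\label{eps}
\varepsilon=\chi(\cO_D)-\deg\fm.
\end{equation}

\section{The distribution of admissible divisors}\label{sieve}

\subsection*{Definitions}
In this section and the next, $X$ is a toric variety over $k(C)$. Its set of rays corresponds to an \'etale $k(C)$-algebra. Let $\pi\colon D\to C$ be the normalization of $C$ in this algebra. Thus $R(K)$ is the group of invertible rational functions on $D_\Omega$. The set $I$ of geometric components of $D$ also indexes the components $\Delta_i$ of $X_K\setminus T_K$.

Let $B\subset C$ be a nonempty finite closed set containing the branch points, and let $m\ge1$. Put $C^\circ=C\setminus B$ and $\fm=\pi^*(mB)$, and define $D^\circ$, $J$ and $\varepsilon$ as above.

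For $v\in C^\circ(\Omega)$ the torus $T$ splits over $K_v$, and $\pi^{-1}(v)$ is the set of rays of $X_{K_v}$. A divisor $d$ on $D^\circ_\Omega$ has a component $d_v\in\ZZ^{\pi^{-1}(v)}$ at each such $v$. We call $d$ \emph{admissible} if every $d_v$ is. We call an effective divisor \emph{powerful} if no $d_v$ has degree exactly one. In each degree, both conditions are constructible over $k$.

\subsection*{The M\"obius function}
M\"obius inversion for split toric varieties goes back to Salberger \cite{Sa} and, in motivic form, to Bourqui \cite{Bo1}. We realize the M\"obius function as an alternating sum of finite Galois sets, in the manner of the inclusion--exclusion formulas of \cite{Ro,VW}.

For $t\ge0$, let $Z_t$ be the set of tuples $(e_0,\dots,e_t)$ of effective divisors on $D^\circ_\Omega$ such that $e_0$ is admissible and $e_1,\dots,e_t$ are nonzero. Only finitely many tuples have a given sum.

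\begin{lemma}\label{cancel}
Consider the tuples whose sum has degree $j$ and is not powerful. There is a constructible bijection over $k$, preserving the sum, between those with $t$ even and those with $t$ odd.
\end{lemma}
\begin{proof}
Let $e$ be an effective divisor that is not powerful. The group $\Aut(\Omega/k(e))$ permutes the finitely many fibres of $\pi$ that meet $e$. So it acts through a finite group on their points, and on the tuples with sum $e$. By (C3) it suffices to show that the even and the odd tuples with sum $e$ form isomorphic sets under this group. By Burnside's theorem, we must show that the signed number of tuples fixed by any subgroup $\Pi$ is zero.

A tuple is fixed exactly when each of its entries is. Consider the formal series $\zeta=\sum x^d$, summed over the $\Pi$-invariant effective divisors supported in these fibres. Let $\alpha$ be the same sum restricted to admissible divisors. The signed number in question is the coefficient of $x^e$ in
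\[
\alpha\sum_t(-1)^t(\zeta-1)^t=\alpha/\zeta.
\]
Both $\alpha$ and $\zeta$ are products of factors $\alpha_o$ and $\zeta_o$, indexed by the $\Pi$-orbits $o$ of points of $C^\circ$. So this coefficient is the product of the coefficients of $x^{e_o}$ in $\alpha_o/\zeta_o$, where $e_o$ is the part of $e$ above $o$.

For some $o$, the divisor $e_o$ consists of a single point above each point of $o$. It is then admissible, and its only invariant effective subdivisors are $0$ and $e_o$. The coefficient of $x^{e_o}$ in $\alpha_o/\zeta_o$ is therefore $1-1=0$.
\end{proof}

Let $Z_{t,j}\subset Z_t$ consist of the tuples whose sum is powerful of degree $j$. Such a sum lies above at most $j/2$ points of $C^\circ$, so
\begin{equation}\label{half}
\dim Z_{t,j}\le j/2.
\end{equation}
Put $\mu_j=\sum_t(-1)^t[Z_{t,j}]$. Then $\mu_0=1$, and the series
\begin{equation}\label{euler}
\fE(C^\circ)=\sum_{j\ge0}\mu_j\LL^{-j}
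\end{equation}
converges to an invertible element of $\Mhat_k$. By Lemma \ref{cancel},
\begin{equation}\label{quot}
\sum_j\mu_ju^j=\frac{\sum_j[\text{admissible divisors of degree }j]\,u^j}{\sum_j[\Sym^jD^\circ]\,u^j}.
\end{equation}

Let $X_p$ denote the toric reduction of $X$ at $p\in C^\circ$, and $S_p$ its set of rays. In the language of \cite{Bi}, the numerator and denominator of \eqref{quot} are the motivic Euler products of the $\alpha_{X_p}(u)$ and of the $\zeta_{S_p}(u)$. Euler products are multiplicative, so \eqref{quot} is $\prod_pP_{X_p}(u)$. In view of Lemma \ref{local} we write
\[
\fE(C^\circ)=\prod_{p\in C^\circ}\frac{[\tX_p]}{\LL^{n+r}}.
\]
The proofs below use only \eqref{euler} and \eqref{quot}.

\subsection*{Divisors in a given class}
Let $Y$ be a constructible set with a constructible map $\xi\colon Y\to J$, both defined over $k$. Put
\[
\Adm(Y)=\{(y,d):\ y\in Y,\ d\text{ admissible of class }\xi(y)\}.
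\]

\begin{proposition}\label{equidiv}
Let $a,b\in\ZZ$. Suppose that $|\xi(y)|=a$ and $\deg_i\xi(y)\ge b$ for all $y\in Y$ and $i\in I$. Then
\[
[\Adm(Y)]=[Y]\,\LL^{a+\varepsilon}\,\fE(C^\circ)+O\bigl(\LL^{\dim Y+a-b/2}\bigr),
\]
where the implied constant depends only on $D$ and $\fm$.
\end{proposition}
\begin{proof}
Let $V_t$ be the set of triples $(y,(e_0,\dots,e_t),e')$, where the tuple is in $Z_t$, the divisor $e'$ is effective, and $e_0+\dots+e_t+e'$ has class $\xi(y)$. Let $V_t^0$ be the subset where $e'=0$. Then $V_t\setminus V_t^0=V_{t+1}^0$ and $V_0^0=\Adm(Y)$, and $V_t$ is empty for $t>a$. So $[\Adm(Y)]=\sum_t(-1)^t[V_t]$.

By Lemma \ref{cancel}, the triples for which $e_0+\dots+e_t$ is not powerful cancel. Hence
\[
[\Adm(Y)]=\sum_j\sum_t(-1)^t[V_{t,j}],
\]
where $V_{t,j}$ is the part of $V_t$ above $Y\times Z_{t,j}$.

If $j\le b-c_0$, the fibres of $V_{t,j}\to Y\times Z_{t,j}$ are affine spaces of dimension $a-j+\varepsilon$. The $j$th term is then $[Y]\mu_j\LL^{a-j+\varepsilon}$.

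For any $j$, the fibres consist of effective divisors of degree $a-j$, so $\dim V_{t,j}\le\dim Y+a-j/2$ by \eqref{half}. Likewise $[Y]\mu_j\LL^{a-j+\varepsilon}$ has dimension at most $\dim Y+a+\varepsilon-j/2$. Thus the terms with $j>b-c_0$ in both series are absorbed by the error term.
\end{proof}

\section{The class of the space of sections}\label{sections}

\subsection*{Definitions}
We fix the following data:
\begin{itemize}
\item a flat projective morphism $\cX\to C$ with generic fibre $X$;
\item a finitely generated Galois stable subgroup $\Lambda\subset\Pic(\cX_{\bar k})$ whose image in $\Pic(X_K)$ has finite index;
\item a finite closed subscheme $C_0\subset C$, and a constructible subset $W$, defined over $k$, of the variety of jets $\Hom_C(C_0,\cX)$.
\end{itemize}
A point $x\in T(K)$ is a section of $\cX_\Omega$. Its \emph{multidegree} is the homomorphism $\Lambda\to\ZZ$ given by $\cL\mapsto\deg x^*\cL$. For a Galois invariant $\delta\in\Hom(\Lambda,\ZZ)$, let $\Sec^\delta_W$ be the set of $x\in T(K)$ of multidegree $\delta$ with $x|_{C_0}\in W$. We view it as a subset of the scheme of sections.

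Put $N_1=\Hom(\Pic(X_K),\ZZ)$. An element $\beta\in N_1$ induces a homomorphism on $\Lambda$, so $\delta+\beta$ makes sense. We write
\[
|\beta|=\sum_i\beta(\Delta_i)=\beta(\omega_X^{-1}),\qquad\langle\beta\rangle=\min_i\beta(\Delta_i).
\]
The $\Delta_i$ generate the effective cone. So $\langle\beta\rangle\to\infty$ means that $\beta$ lies in the dual cone and moves away from its boundary.

Choose a finite Galois stable set $\Theta$ of pairs $(\cL,z)$, where $\cL\in\Lambda$ and $z$ is a rational section of $\cL$ whose divisor on $X_K$ has the form $\sum_ia_i(z)\Delta_i$. We require that the $\cL$ span $\Lambda\otimes\QQ$. We also require that for each $i$ there is a pair $(\cL_i,z_i)$ for which this divisor is a positive multiple of $\Delta_i$. Such a set exists because $\Pic(T_K)$ is finite and the image of $\Lambda$ has finite index.

Now take $B$ so large that it contains the support of $C_0$, that $\cX$ is the toric scheme defined by the fan above $C^\circ$, and that no $\dv z$ has a vertical component above $C^\circ$. Put $K_B=\prod_{v\in B(\Omega)}K_v$. A point $x\in T(K_B)$ is a family of arcs $x_v$ in $\cX$, and we put
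\[
h_z(x)=\sum_{v\in B(\Omega)}\ord_v(x_v^*z).
\]
Let $R_m\subset R(K_B)$ be the group of elements $\equiv1\bmod\fm$, and let $T_m=\varphi(R_m)$.

\begin{lemma}\label{cont}
If $m$ is large, then the jet $x|_{C_0}$ and the numbers $h_z(x)$, for $(\cL,z)\in\Theta$, depend only on the class of $x\in T(K_B)$ modulo $T_m$.
\end{lemma}
\begin{proof}
Fix $v\in B(\Omega)$. Cover the fibre above $v$ by finitely many affine open sets of $\cX_\Omega$ on which the $\cL$ are trivial. Let $\cU$ be one of them, and regard each $z$ as a rational function on it.

Let $V\subset R_K\times\cU_K$ be the open set of pairs $(y,x)$ with $\varphi(y)x\in\cU_K$. Consider the finitely many functions
\[
w(\varphi(y)x)-w(x),\qquad \frac{z(\varphi(y)x)}{z(x)}-1,
\]
where $w$ runs over a set of generators of $\cO(\cU)$. They are regular on $V$, because the divisor of $z$ on $X_K$ is $T$-invariant. They vanish on $1\times\cU_K$.

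Choose a regular function $f$ on $R_K\times\cU_K$ that is $1$ on $1\times\cU_K$ and vanishes outside $V$. Then $f-1$, and the products of our functions with a suitable power of $f$, lie in the ideal generated by the coordinates of $y-1$. Any regular function on $R_K\times\cU_K$ has valuation bounded below on the set of $(y,x)$ with $y$ a unit above $v$ and $x\in\cU(\cO_v)$.

Given $l\geq1$, it follows that for large $m$, all $y\in R_m$ and all $x\in\cU(\cO_v)$, the value $f(y,x)$ is a unit and our functions have valuation at least $l$. Thus $\varphi(y)x$ lies in $\cU(\cO_v)$, agrees with $x$ to order $l$, and gives each $z$ the same valuation as $x$ does.
\end{proof}

We fix any $m\geq 1$ for which the conclusion of the lemma holds.

\subsection*{Reduction to divisors}
Put
\[
U=R(K_B)/R_m,\qquad Q=T(K_B)/T_m.
\]
The group $U$ is a commutative $k$-group scheme, locally of finite type. It is an extension of a lattice by the connected group $\cO(\fm)^\times$ of units on the finite scheme $\fm$.

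For $f\in R(K)$, let $\dv^\circ f$ be its divisor on $D^\circ$. There is a homomorphism $\iota\colon U\to J$ that takes $y$ to the class of $\dv^\circ f$, for any $f\in R(K)$ representing $y$. It is algebraic, since on the identity component it is given by changing the trivialization.

Let $\Div_H$ be the group of divisors $d$ on $D^\circ_\Omega$ such that $\varphi(d_v)=0$ for all $v$. Let $A$ be its image in $J$. Define
\[
\cG=\{(\varphi(y),\iota(y)+a):\ y\in U,\ a\in A\}\subset Q\times J.
\]

\begin{lemma}\label{groups}
The group $Q$ is the quotient of $U$ by a closed $k$-subgroup. The groups $A\subset J$ and $\cG\subset Q\times J$ are closed $k$-subgroups, and $\cG$ is an extension of $Q$ by $A$.
\end{lemma}
\begin{proof}
All the subgroups are stable under $\Aut(\Omega/k)$, so we may argue over $\Omega$.

The map $U\to Q$ is surjective, and its kernel $\overline H$ is the image of $H(K_B)$. The intersection of $\overline H$ with the identity component of $U$ is the set of truncations of the integral points of a model of $H$. This set is constructible by Greenberg's theorem \cite{Gr}. It is a subgroup, so it is closed. Hence $\overline H$ is closed.

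Let $C'\to C^\circ_\Omega$ be a connected Galois cover, with group $G$, that splits $D^\circ$. Each $s\in S$ then defines a morphism $s\colon C'\to D^\circ$. For a cocharacter $\gamma\in X_*(H)\subset\ZZ^S$, let $c_\gamma\colon C'\to J$ take $w$ to the class of $\sum_s\gamma_s\,s(w)$. These classes generate $A$.

The differences $c_\gamma(w)-c_\gamma(w')$ form irreducible families containing $0$, so they generate a closed connected subgroup $A^0$. The map $\gamma\mapsto c_\gamma(w)$ induces a surjection from the coinvariants $X_*(H)_G$ onto $A/A^0$. Its composition with $\deg$ is the natural map $X_*(H)_G\to(\ZZ^S)_G=\ZZ^I$, which has finite kernel. So $A$ meets each component of $J$ in finitely many cosets of $A^0$, and is closed.

By weak approximation, $\overline H$ is also the image of $H(K)$. Therefore $\iota(\overline H)\subset A$, and $\iota$ induces a morphism $Q\to J/A$. We have $\cG=Q\times_{J/A}J$, which gives the remaining assertions.
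\end{proof}

For $x\in T(K)$, let $d(x)$ be the admissible divisor such that $\varphi(d(x)_v)$ is the valuation of $x$ at $v$, for all $v\in C^\circ$. Its multiplicities are those with which the section meets the boundary above $C^\circ$. Hence
\begin{equation}\label{degree}
\deg x^*\cL=\sum_ia_i(z)\deg_id(x)+h_z(x)\qquad\text{for }(\cL,z)\in\Theta.
\end{equation}

\begin{proposition}\label{param}
The map $x\mapsto(x\bmod T_m,\,d(x))$ is a bijection from $T(K)$ to the set of pairs $(q,d)$ such that $d$ is admissible and $(q,[d])\in\cG$.
\end{proposition}
\begin{proof}
Given $x$, write $x=\varphi(f)$ with $f\in R(K)$. Then $d(x)-\dv^\circ f\in\Div_H$, so the pair attached to $x$ satisfies the condition.

Conversely, let $d$ be admissible, and suppose that $q=\varphi(y)$ and $[d]=\iota(y)+[d']$ with $d'\in\Div_H$. Choose $f\in R(K)$ representing $y$. After multiplying $f$ by a function $\equiv1\bmod\fm$, we have $d=\dv^\circ f+d'$. Then $\varphi(f)$ maps to $(q,d)$.

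If two points have the same image, their quotient $x$ lies in $T_m$ and has valuation zero on $C^\circ$. Let $\chi$ be a character of $T$ over a splitting field. The function $\chi(x)$ has no zeros or poles on the corresponding projective curve, and it has the value $1$ above $B$. Since $B\neq\emptyset$, we get $\chi(x)=1$. Hence $x=1$.
\end{proof}

By Lemma \ref{cont}, the functions $h_z$ and the condition $W$ are defined on $Q$. Let $Y^\delta$ be the set of $(q,\xi)\in\cG$ such that $q$ satisfies $W$ and
\begin{equation}\label{defY}
\delta(\cL)=\sum_ia_i(z)\deg_i\xi+h_z(q)\qquad\text{for all }(\cL,z)\in\Theta.
\end{equation}
For $j\in\ZZ$, let $Y^\delta_j$ be the subset where $|\xi|=j$. We map it to $J$ by the projection.

\begin{lemma}\label{finite}
\leavevmode
\begin{enumerate}
\item The functions $\deg_i\xi$ are bounded above on $Y^\delta$.
\item Each $Y_j^\delta$ is a constructible set over $k$, of dimension at most $\dim\cG$.
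\item The set $\Sec^\delta_W$ is constructible, and $[\Sec^\delta_W]=\sum_j[\Adm(Y^\delta_j)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The section $z_i$ is regular on the generic fibre. So $\ord_v(x_v^*z_i)$ is bounded below, independently of $x\in T(K_B)$. Applying \eqref{defY} to $(\cL_i,z_i)$ gives (1).

We next show that $Y_j^\delta$ meets only finitely many components of $Q\times J$. By (1), all the $\deg_i\xi$ are bounded on $Y^\delta_j$. Hence so are all the $\ord_v(x_v^*z_i)$, for $x$ representing $q$.

If $w$ is a regular function on $T_K$, then $w\prod_iz_i^l$ is regular on $X_K$ for large $l$. So $\ord_vw(x_v)$ is bounded below. Every character of $T$, and its inverse, is integral over $K[T]$. It follows that the valuations $\val(x_v)\in N\otimes\QQ$ are bounded.

It remains to see that $\val\colon\pi_0(Q)\to\bigoplus_vN\otimes\QQ$ has finite kernel. The group $\pi_0(Q)$ is finitely generated, so it suffices to show that the kernel is torsion. Let $y\in R(K_v)$ satisfy $\val\varphi(y)=0$. A positive multiple of $\val y$ is a cocharacter of $H$ defined over $K_v$. So a power of $y$ is the product of a unit and an element of $H(K_v)$, as required.

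We turn to constructibility. Let $F_l$ be the variety of pairs $(f_1,f_2)$ of sections of $\cO_D(l\fm)$ that are nonzero on every component. Every $f\in R(K)$ is of the form $f_1/f_2$ for some $l$. On $F_l$, the class of $f$ in $U$, the divisors $\dv^\circ f$ and $d(\varphi(f))$, and the section $\varphi(f)$ are constructible functions. Indeed, on any subvariety they are generically given by morphisms, after a purely inseparable extension, and Noetherian induction applies. The same then holds for the jet of $\varphi(f)$ and, by \eqref{degree}, for $h_z(\varphi(f))$.

By (C2), each component of $Q$ lies in the image of some $F_l$. So $h_z$ and $W$ are constructible on each component. The set $Y^\delta_j$ is stable under $\Aut(\Omega/k)$, since $\Theta$, $\delta$ and $W$ are. This proves (2).

In the same way, the bijection of Proposition \ref{param} is constructible on every finite type piece of the scheme of sections. By \eqref{degree} it takes $\Sec^\delta_W$ onto the union of the $\Adm(Y^\delta_j)$. This union is constructible, since $\Adm(Y_j^\delta)$ is empty for $j<0$ and for large $j$. Now (C2) shows that $\Sec_W^\delta$ lies in a finite type piece, and (C1) gives (3).
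\end{proof}

\subsection*{A formula for the limit}
Let $d\in\Div_H$. Each $d_v$ is a cocharacter of $H_{K_v}$, that is, a linear form on $\Pic(X_{K_v})$. Restricting these forms to $\Pic(X_K)$ and adding them gives a class $\beta(d)\in N_1$, with $\beta(d)(\Delta_i)=\deg_id$. Put
\[
\Gamma=\{\beta(d):\ d\in\Div_H\text{ is defined over }k\}.
\]

Since $X$ has a rational point, $\Pic(X_K)$ is the group of invariants in the geometric Picard group. In particular it is saturated there. So every element of $N_1$ is of the form $\beta(d)$, with $d$ lying above a single point of $C^\circ(\bar k)$. Thus $\Gamma=N_1$ if $k$ is algebraically closed. In general, taking traces shows that $\Gamma$ has finite index in the group of Galois invariants of $N_1$.

\begin{theorem}\label{main}
Let $k$ be a perfect field and $X$ a smooth projective toric variety over $k(C)$, under an arbitrary torus. Let $\cX$, $\Lambda$ and $W$ be as above, and let $\delta\in\Hom(\Lambda,\ZZ)$ be Galois invariant. Then, for $\beta\in\Gamma$,
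\[
[\Sec^{\delta+\beta}_W]\,\LL^{-|\beta|}=\tau(\delta,W)+O\bigl(\LL^{-\langle\beta\rangle/2}\bigr)\in\Mhat_k,
\]
where
\begin{equation}\label{tau}
\tau(\delta,W)=\LL^{\chi(\cO_D)-\deg\fm}\,\Bigl(\sum_j[Y^\delta_j]\,\LL^j\Bigr)\prod_{p\in C^\circ}\frac{[\tX_p]}{\LL^{n+r}}.
\end{equation}
If $\Sec^{\delta+\beta}_W\neq\emptyset$ for some $\beta\in\Gamma$, then $\tau(\delta,W)\ne0$.
\end{theorem}
\begin{proof}
By Lemma \ref{finite} there is a constant $c$ such that $Y^\delta_j$ is empty for $j>c$, and such that $\deg_i\xi\ge j-c$ on $Y_j^\delta$. The dimensions of the $Y_j^\delta$ are bounded, so the sum in \eqref{tau} converges.

Write $\beta=\beta(d)$ with $d\in\Div_H$ defined over $k$. Then $(1,[d])$ is a $k$-point of $\cG$. For $(\cL,z)\in\Theta$ we have $\beta(\cL)=\sum_ia_i(z)\deg_id$. So translation by $(1,[d])$ identifies $Y^\delta_j$ with $Y^{\delta+\beta}_{j+|\beta|}$.

We apply Proposition \ref{equidiv} to the latter set, with $a=j+|\beta|$ and $b=j-c+\langle\beta\rangle$. This gives
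\[
\bigl[\Adm(Y^{\delta+\beta}_{j+|\beta|})\bigr]\,\LL^{-|\beta|}=[Y_j^\delta]\,\LL^{j+\varepsilon}\,\fE(C^\circ)+O\bigl(\LL^{(j-\langle\beta\rangle)/2}\bigr),
\]
uniformly in $j$ and $\beta$. Summing over $j\le c$ and using Lemma \ref{finite}(3), we obtain the formula.

If some $\Sec^{\delta+\beta}_W$ is nonempty, then so is $Y^\delta$. The sum in \eqref{tau} is then nonzero, and the other two factors are invertible.
\end{proof}

\begin{remark}
The factors in \eqref{tau} have the following arithmetic counterparts. The Euler factors are the densities of the universal torsor, as in \cite{Sa}. The sum is an integral over $W$ for the Haar measure of $T(K_B)$, and $\LL^j$ is, up to a constant, the inverse of the local anticanonical height. The integrand is a torsor under the degree zero part of $A$. The group $A$ is a ray class group of the N\'eron--Severi torus $H$. It takes the place of the Brauer factor and the special $L$-value in the arithmetic constant.
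\end{remark}

In the next example the torus ramifies, but the answer can also be found directly.

\begin{example}
Let $k$ be algebraically closed of characteristic different from $2$. Let $\pi\colon D\to\PP^1$ be a connected double cover of genus $g_D$, and let $B$ consist of its $b$ branch points. Let $\cX$ be the bundle of lines in $\pi_*\cO_D$, so that $T=R/\Gm$ and $H=\Gm$. Take $\Lambda$ generated by $\cO(2)$, let $z$ be the norm form, and let $\delta=0$. Impose no jet condition. We may take $m=1$.

Then $Q=(\ZZ/2\times\mathbb G_a)^b$, and $h_z$ counts the nonzero coordinates in $(\ZZ/2)^b$. The degree zero part of $A$ is $\Gm^{b-1}$. So the sum in \eqref{tau} is $(\LL+1)^b(\LL-1)^{b-1}$. We have $\varepsilon=1-g_D-2b$ and $P_{X_p}(u)=1-u^2$, and hence
\[
\tau=\frac{\LL^{1-g_D}}{\LL-1}\prod_{p\in\PP^1}(1-\LL^{-2}).
\]
This is the constant that Riemann--Roch gives for the line subbundles of $\pi_*\cO_D$.
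\end{example}

\section{The limit for constant families}\label{constant}

Now let $X$ be a toric variety over $k$, and take $\cX=X\times C$. Then $D_\Omega=S\times C_\Omega$ and $N_1=X_*(H)=\Pic(X_{\bar k})^\vee$. We take $\Lambda=\Pic(X_{\bar k})$ and $\delta=0$, and let $\Theta$ consist of the $\cO(\Delta_s)$ with their canonical sections. We only impose conditions on values at points, so we may take $m=1$.

\subsection*{All morphisms}
Let $\Hom^\beta(C,X)_T$ be the variety of morphisms of class $\beta$ whose image meets $T$. Let $N_1\otimes\Jac C$ be the twist of $(\Jac C)^r$ by the Galois action on $N_1$.

\begin{theorem}\label{const}
Suppose that $C$ has genus $g$ and a rational point $p_0$. For Galois invariant $\beta\in N_1$ we have
\[
[\Hom^\beta(C,X)_T]\,\LL^{-|\beta|}=\LL^{-g(n+r)}\,[X]\,[N_1\otimes\Jac C]\prod_{p\in C\setminus p_0}\frac{[\tX]}{\LL^{n+r}}+O\bigl(\LL^{-\langle\beta\rangle/2}\bigr).
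\]
\end{theorem}
\begin{proof}
Take $B=\{p_0\}$. There is a $k$-rational divisor $e$ of degree one on $C^\circ$, and $\beta\otimes e\in\Div_H$. So every invariant $\beta$ belongs to $\Gamma$.

We have $\varepsilon=-g(n+r)$, $J=\ZZ^S\otimes\Pic C$ and $A=N_1\otimes\Pic C$. A local parameter at $p_0$ gives $U=\ZZ^S\times R$ and $Q=N\times T$. In these terms $\iota(a,y)=-a\otimes[p_0]$.

For $q=(\nu,x)$, condition \eqref{defY} says that $\deg\xi=-a(\nu)$. Thus $(q,\xi)\in Y^0$ if and only if $\xi+a(\nu)\otimes[p_0]$ lies in the degree zero part of $A$, which is $N_1\otimes\Jac C$. Therefore
\[
\sum_j[Y_j^0]\LL^j=\alpha_X(\LL^{-1})\,[T]\,[N_1\otimes\Jac C]=[X]\,[N_1\otimes\Jac C]
\]
by Lemma \ref{local}. Now apply Theorem \ref{main}.
\end{proof}

\subsection*{Morphisms with prescribed values}
Let $C=\PP^1$. Let $\tau_1$ be the limit of the normalized classes of the spaces of morphisms $f$ with $f(0)=1\in T$. Let $\tau_2$ be the corresponding limit for $f(0)=f(\infty)=1$. Equidistribution in the sense of \cite{F1} requires that the limit for the condition $f(0)=1$, $f(\infty)\in W$ be $[W]\tau_2$. For $W=X$ this reads $\tau_1=[X]\tau_2$.

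We use Saltman's criterion \cite[Theorem 3.14]{Slt}: over an infinite field, $T$ is retract rational if and only if $\Pic(X_{\bar k})$ is a direct summand of a permutation lattice. To distinguish classes we use an invariant of the kind introduced by Ekedahl \cite{Ek} and applied to tori by Scavia \cite{Sc}.

\begin{theorem}\label{equi}
We have
\[
\tau_1=[\tX]\,\LL^{-n-r}\fE(\Gm),\qquad\tau_2=[H]\,\LL^{-n-r}\fE(\Gm).
\]
If $k$ has characteristic zero, then $\tau_1=[X]\tau_2$ if and only if $T$ is retract rational.
\end{theorem}
\begin{proof}
In both cases the condition on $q$ is $q=1$, so $Y^0$ is the degree zero part of $A$.

For $B=\{0\}$ this is a point and $\varepsilon=0$, so $\tau_1=\fE(\PP^1\setminus0)$. By \eqref{quot} this equals $P_X(\LL^{-1})\fE(\Gm)$, and Lemma \ref{local} gives the first formula. For $B=\{0,\infty\}$ we have $A=N_1\otimes(\ZZ\times\Gm)$. So $Y^0=H$ and $\varepsilon=-n-r$, which gives the second formula.

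Since $\fE(\Gm)$ is invertible, the equality $\tau_1=[X]\tau_2$ is equivalent to
\begin{equation}\label{mult}
[\tX]=[H][X]\in\Mhat_k.
\end{equation}
If $T$ is retract rational, then $H$ is a direct factor of a quasi-split torus. Its torsors over fields are then trivial, and \eqref{mult} follows.

For the converse, let $\mathcal R$ be the Grothendieck group of Galois lattices with respect to direct sums. For a smooth projective $V$, let $\mathrm{Num}_j(V)$ be the lattice of $j$-cycles on $V_{\bar k}$ modulo numerical equivalence, and put
\[
\psi(V)=\sum_j[\mathrm{Num}_j(V)]u^j.
\]
By Bittner's theorem \cite{Bit}, the Grothendieck group of varieties is presented by smooth projective varieties and the blow-up relations. So the projective bundle and blow-up formulas show that $\psi$ extends additively to all classes, with $\psi(\LL x)=u\psi(x)$. By resolution of singularities, $\psi(V)$ has degree at most $\dim V$ for every variety $V$. Hence $\psi$ extends to a map $\Mhat_k\to\mathcal R((u^{-1}))$.

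We compare the coefficients of $u^{n+r-1}$ in \eqref{mult}. On the left it is zero, because $\tX$ is the complement of a subset of codimension at least two in an affine space. Let $H^c$ be a smooth projective compactification of $H$. On the right the coefficient is $[M]-[P]$, where $M$ is the lattice of numerical classes of divisors on $(H^c\times X)_{\bar k}$, and $P$ is the permutation lattice on the boundary divisors. So $M\oplus M'\simeq P\oplus M'$ for some lattice $M'$. Moreover, pullback from $X$ and restriction to $1\times X$ show that $\Pic(X_{\bar k})$ is a direct summand of $M$.

Let $G$ be a finite group through which the Galois group acts on these lattices. By \cite{CS} there is an exact sequence
\[
0\to M_1\to P_1\to\Pic(X_{\bar k})\to0,
\]
where $P_1$ is a permutation lattice and $H^1(G',M_1)=0$ for all subgroups $G'\subset G$. Then $\Ext^1_G(P,M_1)=0$. The groups $\Ext^1_G$ between lattices are finite, so comparing orders gives $\Ext^1_G(M,M_1)=0$. Hence the sequence splits, and $T$ is retract rational.
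\end{proof}

For instance, the norm one torus of a biquadratic extension is not retract rational \cite{CS,Slt}. In characteristic zero, the spaces of rational curves on any of its toric compactifications therefore stabilize by Theorem \ref{const}, but they do not equidistribute.

\end{document}
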